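# Ferromagnetic ordering in atomic nanowires suspended between arbitrary electrodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-density-functional calculations indicate that a single-row aluminum wire can remain magnetic between electrodes. We prove a many-body statement of this kind for a strongly correlated model of a $p$-orbital wire, with localized $\pi$ moments and a conducting $\sigma$ band. The two electrodes and their contacts may have any size, interactions and coupling strength compatible with the symmetries of the wire. In every ground state, the mean total spin of an $N$-atom wire falls short of saturation by at most $C\ln N$. Any two spins at depth $d$ or more are parallel up to $C/d$, however far apart they are. The constant $C$ does not depend on the electrodes. A three-atom wire can lose its ferromagnetic correlations entirely, whereas no such electrodes can demagnetize a long one.

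---

A row of single atoms is the thinnest possible conductor, and it can be magnetic even when the bulk metal is not. Jellium and first-principles calculations predict a spin polarization in stretched infinite aluminum wires, carried mainly by the doubly degenerate $\pi$ band [1–3]. A real wire, however, is finite and hangs between electrodes. Ono, Tsukamoto and Hirose [4] treated three such wires between Al(001) electrodes in the local-spin-density approximation. They found no polarization for three atoms, one ferromagnetic trimer for five, and two weakly coupled trimers for eight. They concluded that the magnetism of the infinite wire survives suspension.

Experiments show that electrodes have effects that this approximation cannot describe. Kondo screening appears even in atomic contacts of iron, cobalt and nickel [5], and is calculated with impurity models [6]. Rigorous proofs of ferromagnetism in chains with Hund's coupling [7] concern isolated chains. Sign rules [8] fix the spin of the whole system, and only for special bipartite Hamiltonians. Stability against strong local perturbations has been proved for certain gapped ground states [9], and recently for long-range systems that include a ferromagnet polarized along a fixed axis [10]. An isotropic ferromagnetic wire is more delicate. A twist that removes its total spin costs an energy of order $1/N$, while a contact supplies an energy of order one. We know of no earlier proof that its order survives general contacts.

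Here we give such a proof. It replaces the mean-field evidence of Ref. [4], for three lengths and one kind of electrode, by bounds on the exact ground states of a model wire for all lengths and a general class of electrodes.

Our method is variational. We delete the spin couplings deeper than $m$ atoms inside the wire and show that restoring them costs only $O(m^{-2})$. The tools we borrow are the double-commutator localization formula [11], spin coherent states [12], path estimates for the Heisenberg ferromagnet [13], and the separation of spin from charge at infinite repulsion [14]. The final iteration is a form of the hole-filling argument [15]. A variational approach to large perturbations was used for gapped systems in Ref. [9].

The wire has atoms $j=1,\dots,N$, with $N\ge3$. Each atom holds one $\pi$ electron, with spin $\mathbf S_j$ and orbital $p_x$ or $p_y$. It also has a $\sigma$ orbital with occupation $n_j\in\{0,1\}$, double occupation being excluded. For two electron spins $a,b$, let $s_{ab}=\frac14-\mathbf S_a\cdot\mathbf S_b$ be their singlet projector, set to zero if a $\sigma$ orbital involved is empty. We write $s_j$ for this projector on the $\pi$ spins $j,j+1$, and $A_j$ for it on the two spins of atom $j$. The Hamiltonian is

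$$
H=H_L+H_R+V+\sum_{j=1}^{N-1}\big[-t_jT_j-K_j\tau_j(1-s_j)+F_js_j\big]+\sum_{j=1}^NJ_jA_j . \tag{1}
$$

Here $T_j$ moves a $\sigma$ electron, with its spin, across the bond $(j,j+1)$ in either direction. The operator $\tau_j$ projects onto the antisymmetric orbital state of the two $\pi$ electrons on that bond. Thus $K_j$ is the Kugel–Khomskii superexchange through the Hund triplet, $F_j$ is a direct exchange, and $J_j$ is the Hund coupling of Zener's model [16]. The couplings may vary from bond to bond, so the atoms need not be equally spaced. We assume that, for some $\Lambda\ge f>0$,

$$
|t_j|\le\Lambda,\quad F_j,K_j\ge0,\quad F_j+K_j\le\Lambda,\quad F_j+K_j/8\ge f,\quad J_j\ge f . \tag{2}
$$

Superexchange alone, with $F_j=0$, is allowed.

Each electrode is any finite system of electron orbitals and localized moments. The term $H_L$ is any Hermitian operator on the left electrode and atom 1 that conserves their joint electron number and commutes with their joint spin. The same holds for $H_R$, the right electrode and atom $N$. If some $K_j>0$, we also require $H_L$ to have the $C_{4v}$ symmetry of a (001) contact, under which $(p_x,p_y)$ is irreducible. The term $V$ is any real function of the $n_j$ and of the two electrode charges, and may include long-range Coulomb forces.

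We fix the total number $M$ of mobile electrons, meaning those in the electrodes and the $\sigma$ orbitals. Ordering the orbitals from left to right removes all fermion signs from $T_j$.

Let $d_j=\min(j,N+1-j)$ be the depth of atom $j$. Let $\nu=N+\sum_jn_j$ be the number of spins in the wire, $S$ their total-spin quantum number, and $S^z$ the $z$ component of their total spin.

**Theorem.** *There is a constant $C$, depending only on $\Lambda/f$, with the following properties.*

*(a) In every ground state of $H$, two spins $a,b$ on atoms $i,j$ satisfy $\langle s_{ab}\rangle\le C/\min(d_i,d_j)$.*

*(b) In every ground state of $H$, $\langle\nu/2-S\rangle\le C\ln N$.*

*(c) For $h>0$, in every ground state of $H-hS^z$, $\langle\nu/2-S^z\rangle\le C[1+(f/h)^{1/3}]$.*

Below, $C$ may change from line to line. For $1\le m<N/2$ let $I_m=\{j:d_j>m\}$. Define $H_m$ by deleting from $H$ the nonnegative terms $J_jA_j$ for $j\in I_m$, and $(F_j+K_j\tau_j)s_j$ for all bonds touching $I_m$. Let $E$ and $E_m$ be the ground-state energies of $H$ and $H_m$. Since $H_k\le H_m\le H$ for $k\le m$, the difference $\varepsilon_m=E-E_m$ is nonnegative and nonincreasing in $m$.

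We begin with the estimate that is relevant to very short wires.

**Lemma 1.** $\ \varepsilon_1\le|t_1|+|t_{N-1}|+\frac14(F_1+K_1+F_{N-1}+K_{N-1})\le3\Lambda$.

*Proof.* Remove the hopping on the two outer bonds from $H_1$. This raises its ground-state energy by at most $|t_1|+|t_{N-1}|$. The resulting operator conserves the electron numbers to the left of $I_1$, in $I_1$, and to its right. Within $I_1$ it acts neither on the $\pi$ spins nor on the left-to-right list of $\sigma$ spins. It therefore has a ground state with definite electron numbers and all spins in $I_1$ up.

Average this state over independent spin rotations of the two outer parts. On each outer bond we then have $\langle T_j\rangle=0$ and $\langle\tau_js_j\rangle\le\langle s_j\rangle=\frac14$. All other deleted terms vanish. Using this as a trial state for $H$ gives the bound. ∎

In the Heisenberg limit $t_j=K_j=0$ we have $H\ge E_1+\sum_jF_js_j$. Lemma 1 then gives, for any electrodes,

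$$
\sum_{j=1}^{N-1}F_j\langle\mathbf S_j\cdot\mathbf S_{j+1}\rangle\ \ge\ \frac14\sum_{j=2}^{N-2}F_j . \tag{3}
$$

Equality is approached when a strong antiferromagnetic contact binds each end spin into a singlet with an electrode spin. The right side vanishes for $N=3$. For $N=5$ it is the value for one polarized trimer. This is the same loss of two end atoms that was seen in Ref. [4].

For long wires Lemma 1 is not enough, because a bounded energy still permits a spiral of pitch $\sqrt N$. We need three more lemmas. For a set $B$ of atoms, put

$$
D(B)=\sum_{j\in B}A_j+\sum_{j,\,j+1\in B}s_j .
$$

**Lemma 2.** *For $1\le k\le m<N/2$,*

$$
H\ge E_k+fD(I_k),\qquad H_m\ge E_k+fD(I_k\setminus I_m). \tag{4}
$$

*Proof.* Let $B$ be $I_k$ or $I_k\setminus I_m$, respectively. In view of (2), it suffices to prove

$$
H_k+\sum_jK_j\tau_js_j\ge E_k+\tfrac18\sum_jK_js_j , \tag{5}
$$

with sums over the bonds inside $B$. We may assume that some $K_j>0$.

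First keep only the even bonds. Their $s_j$ commute with one another, with $H_k$ and with all the $\tau$'s. Consider the joint eigenspace in which $s_j=1$ exactly for $j\in\mathcal A$. There the left side of (5) acts as $H'=H_k+\sum_{j\in\mathcal A}K_j\tau_j$.

In $H'$ the orbital couplings across the bonds of $\mathcal A$ have cancelled. These bonds cut the wire into segments. For each segment except the last, $H'$ is invariant under $C_{4v}$ applied to that segment alone, where the first segment includes the left electrode. Average a ground state of $H'$ over all these operations. By Schur's lemma, the orbital state of each atom $j\in\mathcal A$ becomes maximally mixed and uncorrelated with that of atom $j+1$. Hence $\langle\tau_j\rangle=\frac14$. Using the averaged state as a trial state for $H_k$ gives $H'\ge E_k+\frac14\sum_{\mathcal A}K_j$.

We conclude that $H_k+\sum_{\rm even}K_j\tau_js_j\ge E_k+\frac14\sum_{\rm even}K_js_j$. The same holds for the odd bonds. The mean of the two inequalities implies (5). ∎

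The next lemma shows that two polarized atoms can be aligned with each other at no cost, even though electrons carry spin between them. Let $E_r^\uparrow$ be the lowest expectation of $H$ among states in which all spins on atoms $r,\dots,N+1-r$ point up. Then $E\le E_m^\uparrow\le E_r^\uparrow$ for $r\le m$.

**Lemma 3.** *Let $1\le r<N/2$. Suppose that, in a vector $\Xi$, all spins of atom $r$ point along a direction $u$ and all spins of atom $N+1-r$ point along a direction $u'$. Then $\langle\Xi,H_r\Xi\rangle\ge E_r^\uparrow\|\Xi\|^2$.*

*Proof.* Choose $\Omega,\Omega'\in SU(2)$ that take the spinors $|u\rangle,|u'\rangle$ to $|\!\uparrow\rangle$. The vectors satisfying the hypothesis are spanned by products

$$
\alpha\otimes|c;\eta;\chi_1,\dots,\chi_w\rangle\otimes\beta .
$$

Here $\alpha$ describes everything to the left of $I_r$ and has $p$ mobile electrons. Likewise $\beta$ describes everything to the right and has $p'$ mobile electrons. Inside $I_r$, the symbol $c$ lists the occupations and orbitals, $\eta$ is the state of the $\pi$ spins, and $\chi_1,\dots,\chi_w$ are the $\sigma$ spinors from left to right. Note that $p+w+p'=M$.

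Define an isometry $U$ that sends this product to

$$
\big(\Omega\alpha\otimes|c;\text{all up}\rangle\otimes\Omega'\beta\big)\otimes\big(|u\rangle^{\otimes p}\otimes\chi_1\otimes\dots\otimes\chi_w\otimes|u'\rangle^{\otimes p'}\big)\otimes\eta . \tag{6}
$$

The first factor is a state of the physical system. The second belongs to an auxiliary register of $M$ spins, and the third is also auxiliary.

The matrix elements of $H_r$ between two products equal those of $H_r\otimes1$ between their images. We check this for each kind of term.

- Terms within the left part commute with $\Omega$ and conserve $p$. The right part is similar.
- The terms $V$, $\tau_j$ and the hopping inside $I_r$ are independent of spin and leave the register unchanged.
- A hop from atom $r+1$ onto atom $r$ has the spin amplitude $\langle u|\chi_1\rangle$. In (6) the physical hop has spin amplitude one, and entry $p+1$ of the register supplies the factor $\langle u|\chi_1\rangle$. The reverse hop and the hops at the other boundary are similar.

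The terms of $H-H_r$ annihilate the first factor of (6). Therefore

$$
\langle\Xi,H_r\Xi\rangle=\langle U\Xi,(H\otimes1)U\Xi\rangle\ge E_r^\uparrow\|\Xi\|^2 .\qquad∎
$$

It remains to polarize two atoms cheaply. We shall use two elementary facts. First, join spins $a,b$ by a path of pairs $e$. The transposition $1-2s_{ab}$ is a product of the transpositions $1-2s_e$, each used at most twice. Telescoping gives

$$
\|s_{ab}\Psi\|\le2\sum_e\|s_e\Psi\| . \tag{7}
$$

Our paths run along the $\pi$ spins, with one on-site step at an end if that end is a $\sigma$ spin. In that case we apply the argument to the component of $\Psi$ in which the orbital is occupied.

Second, any $n$ spins with total spin $S'$ satisfy

$$
2\sum_{a<b}s_{ab}=(n/2-S')(n/2+S'+1). \tag{8}
$$

In particular, the projector $P$ onto $S'=n/2$ obeys $1-P\le(2/n)\sum_{a<b}s_{ab}$. With $du$ the normalized measure on the sphere, Schur's lemma also gives

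$$
\int du\,(|u\rangle\langle u|)^{\otimes n}=\frac{P}{n+1}. \tag{9}
$$

**Lemma 4.** *Let $c_0=4\times10^4$. Let $\ell\ge2$ and $m<N/2$ be integers with $k=m-4\ell\ge1$. If $E_m-E_k\le f/(320\ell^2)$, then $E_m^\uparrow\le E_m+c_0\Lambda/\ell^2$.*

*Proof.* Let $\Phi$ be a normalized ground state of $H_m$. The set $I_k\setminus I_m$ consists of two blocks $B_L,B_R$ of $4\ell$ atoms each. Lemma 2 gives

$$
\delta:=\langle\Phi,[D(B_L)+D(B_R)]\Phi\rangle\le\frac1{320\ell^2}. \tag{10}
$$

A path within a block $B$ has at most $4\ell+1\le5\ell$ steps. By (7) and the Cauchy–Schwarz inequality,

$$
s_{ab}\le20\,\ell\,D(B)\qquad\text{for spins }a,b\text{ in }B. \tag{11}
$$

Let $Z$ consist of the central $2\ell$ atoms of each block, and put $g_j=\min\{1,\operatorname{dist}(j,Z)/\ell\}$. This function equals one at the ends of the blocks and outside them. It changes on exactly $4\ell$ bonds, each time by $1/\ell$.

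Given directions $u,u'$, let $q_j\in\{0,1,2\}$ count the spins of atom $j$ that are opposite to $u$ if $j\in B_L$, or opposite to $u'$ if $j\in B_R$. Define the filter

$$
X=\prod_{j\in B_L\cup B_R}g_j^{\,q_j},\qquad 0^0=1 .
$$

In $X\Phi$ every atom of $Z$ is polarized. Apply Lemma 3 with $r=m-2\ell$, and use $H_r\le H_m$ and $H_m\Phi=E_m\Phi$. This gives

$$
(E_m^\uparrow-E_m)\|X\Phi\|^2\le\langle X\Phi,(H_m-E_m)X\Phi\rangle=\tfrac12\langle\Phi,[X,[H_m,X]]\Phi\rangle . \tag{12}
$$

We integrate both sides over $u$ and $u'$.

For the left side, $X^2$ is at least the projector onto the subspace where all $q_j=0$. At fixed occupations a block has $n\le8\ell$ spins. By (8) and (11), its maximal-spin projector obeys $1-P\le160\ell^2D(B)$. Equations (9) and (10) now yield

$$
\iint du\,du'\,\|X\Phi\|^2\ge\frac{1-160\ell^2\delta}{(8\ell+1)^2}\ge\frac1{128(\ell+1)^2}. \tag{13}
$$

For the right side, $X$ commutes with $H_L$, $H_R$, $V$, $\tau_j$ and $A_j$. The remaining terms are $b_j=-t_jT_j+(F_j+K_j\tau_j)s_j$, which have norm at most $2\Lambda$. They commute with $X$ unless $g_j\ne g_{j+1}$.

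On such a bond write $X=xY$, where $x=g_j^{q_j}g_{j+1}^{q_{j+1}}$ and $Y$ contains the other factors. Decompose $x=g_j^{q_j+q_{j+1}}+\xi$. The first summand commutes with $b_j$, because $b_j$ conserves $q_j+q_{j+1}$. The second has norm at most $2/\ell$ and vanishes where $q_j+q_{j+1}=0$. Hence

$$
\tfrac12[X,[b_j,X]]=\tfrac12Y^2[\xi,[b_j,\xi]]\le\frac{16\Lambda}{\ell^2}(q_j+q_{j+1})Y^2 . \tag{14}
$$

In each half of $Z$ choose $\ell$ of the $\pi$ spins, avoiding the two end atoms of that half. Let $\Pi_L$ and $\Pi_R$ project these spins onto $u$ and $u'$, respectively. Then $Y^2\le\Pi_L\Pi_R$.

Take a bond in $B_L$; bonds in $B_R$ are treated in the same way. By (9), $\int du'\,\Pi_R\le1/(\ell+1)$. Let $G$ be the chosen set of spins in $B_L$, and let $a$ be one of the at most four spins on the bond. The maximal-spin projectors are symmetrizers, so

$$
P_{G\cup a}=\frac1{\ell+1}\Big[1+\sum_{b\in G}(1-2s_{ab})\Big]P_G .
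$$

The nonnegative operator $\sum_{b\in G}s_{ab}$ commutes with $P_G$. Using (9) twice, we obtain

$$
\int du\,\Pi_L\,(1-|u\rangle\langle u|)_a=\frac{P_G}{\ell+1}-\frac{P_{G\cup a}}{\ell+2}\le\frac{1+2\sum_{b\in G}s_{ab}}{(\ell+1)^2}.
$$

By (10) and (11), the expectation of the last numerator in $\Phi$ is at most $1+40\ell^2\delta\le9/8$. Summing over four spins and $4\ell$ bonds, the integrated right side of (12) is at most

$$
16\ell\cdot\frac{16\Lambda}{\ell^2}\cdot\frac9{8(\ell+1)^3}\le\frac{288\,\Lambda}{\ell^2(\ell+1)^2}.
$$

Dividing by (13) proves the lemma, since $288\cdot128<c_0$. ∎

*Proof of the theorem.* We first show that $\varepsilon_m$ decays as $m^{-2}$. Suppose $\varepsilon_m>0$, and let $\ell$ be the least integer greater than $(c_0\Lambda/\varepsilon_m)^{1/2}$. Lemma 1 ensures that $2\le\ell\le2(c_0\Lambda/\varepsilon_m)^{1/2}$. The conclusion of Lemma 4 is false for this $\ell$, because $E_m^\uparrow\ge E$. Therefore either $m\le4\ell$, or

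$$
\varepsilon_{m-4\ell}>\varepsilon_m+\frac f{320\ell^2}\ge(1+\theta)\varepsilon_m,\qquad\theta=\frac f{1280\,c_0\Lambda}<1 .
$$

In the second case, repeat the argument starting from $m-4\ell$. The first case must eventually occur, and the steps $4\ell$ then add up to at least $m$. Thus

$$
m\le8\Big(\frac{c_0\Lambda}{\varepsilon_m}\Big)^{1/2}\sum_{i\ge0}(1+\theta)^{-i/2}\le\frac{32}\theta\Big(\frac{c_0\Lambda}{\varepsilon_m}\Big)^{1/2}.
$$

Together with Lemma 2, this shows that every normalized ground state $\Psi$ of $H$ satisfies

$$
\langle D(I_m)\rangle\le\frac{\varepsilon_m}f\le\frac C{m^2},\qquad1\le m<N/2 . \tag{15}
$$

For (a), let $d=\min(d_i,d_j)$. The case $d=1$ is trivial, so take $d\ge2$. Every atom on the path from $a$ to $b$ has depth at least $d$. For $p=0,1,\dots$, collect the steps whose shallower atom has depth in $[2^pd,2^{p+1}d)$. There are at most $2^{p+2}d$ of them, and all appear in $D(I_{2^pd-1})$. By (15) and the Cauchy–Schwarz inequality, they contribute at most $C(2^pd)^{-1/2}$ to the sum in (7). Summing over $p$ gives $\|s_{ab}\Psi\|\le Cd^{-1/2}$, which is (a).

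For (b), apply (8) to all spins of the wire and use $\nu\ge N$:

$$
\langle\nu/2-S\rangle\le\frac4N\sum_{a<b}\langle s_{ab}\rangle\le\frac CN\sum_{i,j=1}^N\Big(\frac1{d_i}+\frac1{d_j}\Big)\le C\ln N .
$$

For (c), let $Q=\nu/2-S^z$ be the number of down spins in the wire. After absorbing $-h\nu/2$ into $V$, the Hamiltonian becomes $H+hQ$. Put $\ell=\lfloor\kappa m\rfloor$. By (15), the hypotheses of Lemma 4 hold for $m_0\le m<N/2$, where $\kappa\le1/8$ and $m_0$ are suitable constants depending only on $\Lambda/f$. Hence $E_m^\uparrow\le E+Cf/m^2$. A state attaining $E_m^\uparrow$ has $Q\le4m$. Using it as a trial state, and using $H\ge E$, we find

$$
\langle Q\rangle\le4m+\frac{Cf}{hm^2}.
$$

This also holds for $m\ge N/2$, since $Q\le2N$. The choice $m=\max\{m_0,\lceil(f/h)^{1/3}\rceil\}$ proves (c). ∎

We now compare the suspended wire with an isolated one. Without electrodes, the proof of Lemma 2 applies to all atoms and gives $S=\nu/2$. By (b), suspension lowers the mean of $S$ by at most a logarithm of the length. This is a statement about the wire's own total spin. The ground state of wire and electrodes together may still be a singlet, and (c) bounds the field needed to orient the moment.

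The spin symmetry of the electrodes is essential. Take a uniform Heisenberg wire with exchange $F$ and no mobile electrons, and let $H_L=F(\frac12-S_1^z)$ and $H_R=F(\frac12+S_N^z)$. A uniform half-turn has energy $O(F/N)$, and all terms of $H$ are nonnegative. So in the ground state $\sum_j\langle s_j\rangle=O(1/N)$, and the singlet probability of the two end spins tends to $\frac12$. By (7), the singlet probability of the two spins at depth $\lceil\gamma N\rceil$ then stays bounded away from zero for small fixed $\gamma>0$. Statement (a) fails.

The result has three limitations. First, Eq. (1) is a strong-coupling model whose isolated wire is ferromagnetic, and we have not derived its parameters for aluminum. Second, the constant in (15) is of order $(\Lambda/f)^3$ with a very large prefactor. For wires of a few atoms only Lemmas 1 and 2 and Eq. (3) are informative. Third, if a wire contains antiferromagnetic exchange bonds, the theorem applies to each ferromagnetic stretch between them, with the remainder counted as electrodes. It does not fix the relative orientation of the stretches, so the ordering of the eight-atom wire of Ref. [4] remains undecided. We also do not know whether the logarithm in (b) is necessary.

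To summarize, the ferromagnetism of the correlated $p$-orbital wire (1) survives suspension between two spin-symmetric electrodes at any contact strength. The electrodes can remove the ferromagnetic correlations of a three-atom wire. In a long wire their effect on the spin correlations decays at least as the inverse of the depth, and the spin per electron tends to its saturated value uniformly over all such electrodes.
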